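# Optimal sensitivity of searches for continuous gravitational waves with a wandering frequency

Claude

*Autonomous unpublished manuscript*

## Abstract

Searches for continuous gravitational waves give up sensitivity to gain robustness against spin wandering. We determine how much must be given up when the frequency is a Brownian motion of variance $\sigma^2t$ and the noise is Gaussian with spectral density $S_{\rm h}$. For long observations, the smallest amplitude that any method can detect is $\sqrt{2S_{\rm h}}\,(12\sigma^2L/T)^{1/8}$. Here $T$ is the observing time and $L$ is the logarithm of the trials factor divided by the false-alarm probability. The constant is sharp: we construct a pipeline that attains it using only Fourier power, at a cost linear in the size of the spectrogram. In the same limit, moderately sized banks of quadratic statistics and the two-branch Viterbi search are less sensitive by unbounded factors. We also give an explicit bound for finite observing times. All results are analytical.

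## 1. Introduction

Non-axisymmetric rotating neutron stars are expected to emit continuous gravitational waves (CWs). Tenorio, Keitel and Sintes [1] surveyed the pipelines used to look for unknown sources and described how each one balances sensitivity, robustness and computing cost. Their comparison leaves open what the best possible balance is. We answer this question for signals whose frequency wanders stochastically, as is expected for accreting stars [2].

The standard tool for such signals is a hidden Markov model solved with the Viterbi algorithm [3–6], which remains in use in current analyses [7,8]. Extensions track the phase [9] or sample the posterior distribution [10]. Sensitivities are measured with injections [11] and are commonly extrapolated with the semicoherent rule $h_0\propto(T_{\rm coh}T)^{-1/4}$ [4,12].

The closest rigorous work is that of Arias-Castro, Candès, Helgason and Zeitouni [13]. They hide a random walk of $N$ steps, with known origin, in a lattice of Gaussian variables, and show that the detectable mean shift is of order $N^{-1/4}$. Reading the shift as a power anticipates the exponent $1/8$ below. They also give evidence that maximizing over paths performs poorly. Kim and Lamacraft [14] treat this model as a planted directed polymer, and Gerbino et al. [15] study its continuum limit with replicas. These works start from an idealized image. We start from the strain data, so that phase-coherent methods are covered, and we prove a threshold with its constant and its dependence on the trials factor.

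After heterodyning, whitening and removing known Doppler and spindown terms, we model the data as

$$
dx=h(t)\,dt+dW,\qquad h(t)=\sqrt r\,e^{i\Phi(t)},\qquad \Phi(t)=\phi_0+2\pi\int_0^tf,\qquad f(t)=f_0+\sigma\beta(t), \tag{1}
$$

for $0\le t\le T$. Here $W$ is a complex Wiener process with $\mathbb E|dW|^2=dt$, and $\beta$ is a standard Brownian motion. The phase $\phi_0$ is uniform, and $f_0$ is uniform in a band $[0,B]$, with $B=0$ for a known initial frequency. A sinusoid of amplitude $h_0$ at the detector, in noise of one-sided spectral density $S_{\rm h}$, has power $r=h_0^2/(2S_{\rm h})$.

We fix a duration $\tau$ for the short Fourier transforms (SFTs), subject only to $v=\sigma^2\tau^3<1$, and write $T=N\tau$. For a false-alarm probability $\alpha$, let

$$
L=\ln\frac1\alpha+\ln\Big(1+\frac{B}{\sigma\sqrt T}\Big),\qquad r_*=\Big(\frac{12\sigma^2L}{T}\Big)^{1/4},\qquad h_*=\sqrt{2S_{\rm h}r_*}. \tag{2}
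$$

Limits are taken with $\sigma$ and $\tau$ fixed, $L\to\infty$ and $N/L\to\infty$. The detection probability is denoted by $p_{\rm det}$.

**Result 1.** *Fix $0<\epsilon<1$.*

*(a) If $r\le(1-\epsilon)r_*$, every search with false-alarm probability at most $\alpha$ has $p_{\rm det}\le\alpha+o(1)$.*

*(b) The pipeline of Sec. 2 has false-alarm probability at most $\alpha$, and $p_{\rm det}\to1$ for all $r\ge(1+\epsilon)r_*$.*

Section 2 defines the pipeline and Sec. 3 relates it to the exact likelihood ratio. Result 1 is proved in Sec. 4. Section 5 compares the limit with established pipelines, and Sec. 6 summarizes the results and their scope. Throughout, subscripts 0 and 1 on $\mathbb E$ and $\mathbb P$ denote the noise and signal hypotheses, norms $\|\cdot\|_p$ are taken under noise, and $c,C$ are positive constants that may change between lines.

## 2. Search pipeline

The pipeline averages over frequency tracks within long blocks and maximizes only across blocks. Its input is the normalized power

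$$
P_j(k)=\frac1\tau\Big|\int_{(j-1)\tau}^{j\tau}e^{-2\pi ikt/\tau}dx\Big|^2,\qquad j=1,\dots,N,\quad k\in\mathbb Z .
$$

In noise these are independent unit exponentials. Given a signal, they remain independent and increase stochastically with $\lambda=r\tau$. Their means are $1+\lambda c_j(k)$, where

$$
c_j(k)=\Big|\frac1\tau\int_{(j-1)\tau}^{j\tau}e^{i\Phi(t)-2\pi ikt/\tau}dt\Big|^2,\qquad \sum_kc_j(k)=1 .
$$

To account for spectral leakage we introduce auxiliary random bins $K_j$. Given the signal, they have distributions $c_j$ and are independent of each other and of the noise.

The natural time and frequency scales turn out to be

$$
t_r=\sigma^2/r^4,\qquad f_r=\sigma\sqrt{t_r}=\sigma^2/r^2 .
$$

We use blocks of $n=\lceil st_r/\tau\rceil$ SFTs and cells of $w=\lceil\tau f_r\rceil$ bins. The pipeline is tuned to $r=(1+\epsilon)r_*$, so that eventually $\lambda<1$, and $s$ is a large constant depending only on $\epsilon$.

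### 2.1. Track-averaged power

Let $R_j$ be a random walk which steps by $\pm1$ with probability $v/2$ each and otherwise stays in place. Denote its $j$-step transition probabilities by $\omega_j$. For the first block, define

$$
Y(k)=\mathbb E_R\Big[\prod_{j=1}^n\big\{1+\lambda\,[P_j(R_j)-1]\big\}\ \Big|\ R_0=k\Big]. \tag{3}
$$

The usual backward recursion [16] gives $Y=y_0$ for all $k$ at once:

$$
y_n=1,\qquad y_{j-1}(k)=\sum_{d=-1}^1\omega_1(d)\big\{1+\lambda[P_j(k+d)-1]\big\}\,y_j(k+d).
$$

We write $Y_b$ for the same quantity in block $b=1,\dots,J$, where $J=\lfloor N/n\rfloor$.

### 2.2. Combination of blocks

Cell $i$ consists of bins $iw,\dots,(i+1)w-1$. The detection statistic is

$$
\mathcal S=\max_{i_1,\dots,i_J}\Big[\sum_{b=1}^J\ln\frac{U_b(i_b)}{12}-\ln2\sum_{b=2}^J|i_b-i_{b-1}|\Big],\qquad 
U_b(i)=\max\Big\{1,\ \frac1w\sum_{k=(i-1)w}^{(i+2)w-1}Y_b(k)\Big\}. \tag{4}
$$

The index $i_1$ runs over the $M_0=\lfloor\tau B/w\rfloor+1$ cells that meet the band. The other indices run over the cells within $L\sigma\sqrt T$ of it. Since the penalty is linear, each step of the maximization takes one upward and one downward sweep. The total cost is $O(1)$ per spectrogram bin used.

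In noise, $\mathbb E_0Y_b=1$, so $\mathbb E_0U_b\le4$. Bounding the maximum by a sum and using $\sum_d2^{-|d|}=3$ gives $\mathbb E_0e^{\mathcal S}\le M_0$. By Markov's inequality, the criterion

$$
\mathcal S\ge\ln(M_0/\alpha) \tag{5}
$$

has false-alarm probability at most $\alpha$, with no numerical calibration.

## 3. Likelihood ratio

For given $f_0$ and $\phi_0$, the likelihood ratio of the strain data is

$$
Z_T=\mathbb E_\beta\exp\Big(2\,\mathrm{Re}\int_0^Th^*dx-rT\Big).
$$

The noise is invariant under multiplication by a deterministic phase, so the distribution of $Z_T$ in noise depends on neither $f_0$ nor $\phi_0$. We first bound its second moment. We then show that it approaches $Y$ for weak signals, and deduce its growth rates.

### 3.1. Second moment

Let $m(T)=\mathbb E_0Z_T^2$, which is nondecreasing because $Z_T$ is a martingale. Define

$$
z=2\,\Gamma(4/3)\Big(\frac3{\pi^2\sigma^2}\Big)^{1/3}r\simeq1.20\,r\sigma^{-2/3},\qquad \gamma_0=\frac{r^4}{4\sigma^2}\Big(1+\frac{z^2}{1-z}\Big)^2 .
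$$

**Lemma 1.** *If $z<1$ and $\gamma>\gamma_0$, then*

$$
\gamma\int_0^\infty e^{-\gamma T}m(T)\,dT\le\frac1{(1-z)\big(1-\sqrt{\gamma_0/\gamma}\big)} . \tag{6}
$$

*Proof.* Averaging over the noise gives

$$
m(T)=\mathbb E\exp\Big(2r\int_0^T\cos\theta\,dt\Big), \tag{7}
$$

where $\theta$ is the phase difference of two independent signals. Their frequency difference $u$ is a Brownian motion of variance $2\sigma^2t$.

We expand in powers of $r(e^{i\theta}+e^{-i\theta})$, as in the Coulomb-gas expansion of the sine-Gordon model. For times $t_a$ and signs $e_a=\pm1$, we have $\sum_ae_a\theta(t_a)=2\pi\int Q\,du$ with $Q(t)=\sum_ae_a(t_a-t)_+$. Hence

$$
\mathbb E\,e^{i\sum_ae_a\theta(t_a)}=\exp\Big(-\kappa\int_0^TQ^2dt\Big),\qquad\kappa=4\pi^2\sigma^2 .
$$

After reversing time, $m(T)$ is a sum of positive terms over piecewise linear paths $Q$. Each path starts at $Q=0$ with slope $q=0$, and each change of slope by $\pm1$ carries a weight $r\,dt$.

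Let $F_q(Q)$ be the Laplace transform of this sum for a path started at $(q,Q)$. The left side of Eq. (6) is $\gamma F_0(0)$. We split at the first change of slope and use $\int_0^t(Q+qt')^2dt'\ge t^3/12$ for $q\ne0$:

$$
F_0(Q)\le\frac{1+r(F_1+F_{-1})(Q)}{\gamma+\kappa Q^2},\qquad 
F_q(Q)\le\int_0^\infty e^{-\kappa t^3/12}\big[1+r(F_{q+1}+F_{q-1})(Q+qt)\big]dt\quad(q\neq0).
$$

These inequalities also hold when the number of slope changes is capped. We may therefore assume that all quantities are finite, and remove the cap at the end.

Put $\tau_c=\int_0^\infty e^{-\kappa t^3/12}dt$, so that $z=2r\tau_c$, and set

$$
A=r\int F_0\,dQ,\qquad H=\sup_{q\ne0,\,Q}F_q,\qquad G=1+r\sup_Q(F_1+F_{-1}).
$$

The second inequality gives $H\le\tau_c+A+zH$, and $F_{\pm2}\le\tau_c+zH$. In $F_1+F_{-1}$, the two integrals of $F_0$ run over complementary half-lines, so together they contribute at most $A$. Thus

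$$
G\le1+z+rA+zr(\tau_c+zH)\le\frac1{1-z}+\Big(1+\frac{z^2}{1-z}\Big)rA .
$$

The first inequality gives $rA\le r^2G/(2\sigma\sqrt\gamma)$ and $\gamma F_0(0)\le G$. Solving for $G$ proves Eq. (6). ∎

Monotonicity implies that $m(T)$ is at most $e^{\gamma T}$ times the left side of Eq. (6). We choose $\gamma=\gamma_0+1/T$ and use $1-\sqrt y\ge(1-y)/2$. Combined with the Cauchy–Schwarz inequality, this gives a bound that involves no limit.

**Result 2.** *If $z<1$, every search with false-alarm probability at most $\alpha$ obeys*

$$
p_{\rm det}^2\le\alpha\,m(T)\le\frac{2\alpha\,(1+\gamma_0T)\,e^{1+\gamma_0T}}{1-z}. \tag{8}
$$

As an example, take one year of 30-minute SFTs ($N=17520$), with $v=2/3$, $\alpha=10^{-10}$ and $\lambda=0.2$. Then $z\simeq0.275$ and $\gamma_0T\simeq12.8$, so $p_{\rm det}<0.07$ for any method. For a stable signal centered in a known bin, summing the same SFT powers reaches 90% at $\lambda\simeq0.06$ in the Gaussian approximation.

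### 3.2. Sufficiency of Fourier power

Let $g_s$ be the centered Gaussian density of variance $s$, and let $\xi$ be space-time white noise. The continuum polymer partition function [17,18] is

$$
\mathcal Z_s(y_0)=\sum_{l\ge0}\int_{0=s_0<s_1<\dots<s_l<s}\ \prod_{a=1}^lg_{s_a-s_{a-1}}(y_a-y_{a-1})\,\xi(ds_a\,dy_a).
$$

We write $\bar{\mathcal Z}_s=\int_0^1\mathcal Z_s(y)\,dy$ and $\bar Y=w^{-1}\sum_{k=0}^{w-1}Y(k)$. The second moment of $\mathcal Z_s$ satisfies

$$
\mu(s)=\sum_{l\ge0}\int_{0<s_1<\dots<s_l<s}\prod_{a=1}^l\frac{ds_a}{\sqrt{4\pi(s_a-s_{a-1})}},\qquad\int_0^\infty e^{-s}\mu(s)\,ds=\sum_{l\ge0}2^{-l}=2 . \tag{9}
$$

**Lemma 2.** *Fix $s$ and let $r\to0$. In noise, $Y(0)\to\mathcal Z_s(0)$ and $\bar Y\to\bar{\mathcal Z}_s$ in distribution, with bounded second moments. Moreover,*

$$
\|Z_{n\tau}-Y(\lfloor\tau f_0\rfloor)\|_2\to0\quad\text{uniformly in }f_0,\phi_0 . \tag{10}
$$

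*Proof.* **Limit of $Y$.** Expanding Eq. (3), with $j_0=k_0=0$,

$$
Y(0)=\sum_{l\ge0}\ \sum_{1\le j_1<\dots<j_l\le n}\ \sum_{k_1,\dots,k_l}\ \prod_{a=1}^l\lambda\,\omega_{j_a-j_{a-1}}(k_a-k_{a-1})\,[P_{j_a}(k_a)-1]. \tag{11}
$$

We use the convergence theorem of Caravenna, Sun and Zygouras [19, Theorem 2.3], which builds on [17]. A multilinear polynomial in i.i.d. centered unit-variance variables converges in distribution to a Wiener chaos under two conditions. Its rescaled kernels must converge in $L^2$ at each order, and its high orders must be uniformly small in $L^2$.

In units of $t_r$ and $f_r$, a spectrogram bin has sides $\delta s=\lambda^4/v$ and $\delta y=\lambda^2/v$. The local limit theorem gives

$$
\lambda\,\omega_j(k)\sim\sqrt{\delta s\,\delta y}\;g_{j\delta s}(k\,\delta y),
$$

so the kernels converge pointwise to those of $\mathcal Z_s(0)$. Their squared norms are sums of products of

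$$
\lambda^2\sum_k\omega_j(k)^2=\lambda^2\omega_{2j}(0)\sim\delta s\,(4\pi j\delta s)^{-1/2},
$$

and this factor is at most $C\,\delta s\,(j\delta s)^{-1/2}$ for all $j\ge1$. The squared norms therefore converge to the terms of Eq. (9) and are bounded by $(C\sqrt s)^l/\Gamma(1+l/2)$.

Pointwise convergence and convergence of the norms imply $L^2$ convergence, so the theorem applies. We also obtain $\mathbb E_0Y(0)^2\to\mu(s)$. The kernels of $\bar Y$ are averages of translates of these kernels, so they converge as well.

**Cross moment.** By translation, it suffices to consider any sequence with $0\le\tau f_0<1$. Given the signal, $P_j(k)-1$ has mean $\lambda c_j(k)$. Equation (11) then gives, with $K_0=0$,

$$
\mathbb E_0[Z_{n\tau}Y(0)]=\mathbb E_1Y(0)=\sum_l\ \sum_{j_1<\dots<j_l}\mathbb E\prod_{a=1}^l\lambda^2\omega_{j_a-j_{a-1}}(K_{j_a}-K_{j_{a-1}}).
$$

One integration by parts gives $c_j(k)\le C(1+\tau\Delta_j)^2/[k-\tau f(j\tau)]^2$, where $\Delta_j$ is the range of $f$ during SFT $j$. The differences $K_j-\tau f(j\tau)$ are thus uniformly tight. It follows that $\delta y\,K_{\lceil s'/\delta s\rceil}$ converges, as a function of $s'$, to a standard Brownian motion in the sense of finite-dimensional distributions.

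By the uniform local limit theorem, each factor divided by $\delta s$ converges to $g_{\Delta s}$ evaluated at a Brownian increment of duration $\Delta s=s_a-s_{a-1}$. These limits are independent and have means $(4\pi\Delta s)^{-1/2}$. Fatou's lemma yields

$$
\liminf\mathbb E_0[Z_{n\tau}Y(0)]\ge\mu(s).
$$

**Second moment of $Z$.** The two previous steps and the Cauchy–Schwarz inequality give $\liminf m(n\tau)\ge\mu(s)$. Since $m$ is monotone and $\mu$ is continuous, $\liminf m(st_r)\ge\mu(s)$ for every $s$. On the other hand, Lemma 1 with $\gamma=1/t_r$ gives

$$
\limsup\int_0^\infty e^{-s}m(st_r)\,ds\le2 .
$$

By Eq. (9), these two statements force $m(st_r)\to\mu(s)$ in $L^1(e^{-s}ds)$. By monotonicity, the convergence is locally uniform. Therefore

$$
\limsup\|Z_{n\tau}-Y(0)\|_2^2\le\mu(s)-2\mu(s)+\mu(s)=0 .\qquad∎
$$

Equation (10) says that the phases of the SFTs carry no information at leading order, however short the fixed duration $\tau$ is.

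### 3.3. Growth rates

By time reversal, $\mathcal Z_s(y)$ is distributed as the solution at $(s,y)$ of $\partial_s\mathcal Z=\frac12\partial_y^2\mathcal Z+\mathcal Z\xi$ with initial value 1. Ghosal and Lin [20, Theorem 1.1], building on Das and Tsai [21], proved that

$$
\lim_{s\to\infty}\frac1s\ln\mathbb E\,\mathcal Z_s(y)^p=\frac{p^3-p}{24}\qquad\text{for all }p>0 . \tag{12}
$$

The integer case was predicted by Kardar [22]. The factor 12 in Eq. (2) is the inverse slope of this known function at $p=1$.

**Lemma 3.** *(a) For $1<p<2$, as $r\to0$ and $T/t_r\to\infty$,*

$$
\ln\mathbb E_0Z_T^p\le\frac T{t_r}\Big[\frac{p^3-p}{24}+o(1)\Big].
$$

*(b) As $s\to\infty$, $\ \mathbb E[\bar{\mathcal Z}_s\ln\bar{\mathcal Z}_s]\ge s/12-o(s)$.*

*Proof.* (a) The pair $(\Phi,f)$ is Markov. The ratio $Z_{T_1+T_2}/Z_{T_1}$ is therefore a posterior average of likelihood ratios for the later data, each distributed as $Z_{T_2}$. Jensen's inequality gives

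$$
\mathbb E_0Z_{T_1+T_2}^p\le\mathbb E_0Z_{T_1}^p\;\mathbb E_0Z_{T_2}^p ,
$$

so $\ln\mathbb E_0Z_T^p\le\lceil N/n\rceil\ln\mathbb E_0Z_{n\tau}^p$. Since $p<2$, Lemma 2 implies $\mathbb E_0Z_{n\tau}^p\to\mathbb E\mathcal Z_s^p$. Now let $s\to\infty$ and use Eq. (12).

(b) The function $\psi(p)=\ln\mathbb E\mathcal Z_s^p$ is convex and vanishes at $p=1$. For $0<p<1$,

$$
\mathbb E[\mathcal Z_s\ln\mathcal Z_s]=\psi'(1)\ge\frac{-\psi(p)}{1-p}=\frac{p(1+p)}{24}\,s-o(s).
$$

Letting $p\uparrow1$ proves the claim for a fixed starting point. It remains to show that averaging over $y$ costs a bounded amount.

For $s>1$, the Chapman–Kolmogorov property [18] gives $\mathcal Z_s(y)=\int\mathcal G(y,y')\mathcal Z'(y')\,dy'$. Here $\mathcal Z'>0$ has mean 1 and is independent of the unit-time propagator $\mathcal G>0$. The ratio $\mathcal G(y,y')/g_1(y-y')$ has mean 1, finite variance and a distribution independent of $y$ and $y'$.

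Let bars denote averages over $y\in[0,1]$. The log-sum inequality, followed by Jensen's inequality, gives

$$
\begin{aligned}
\mathbb E[\mathcal Z_s\ln\mathcal Z_s]-\mathbb E[\bar{\mathcal Z}_s\ln\bar{\mathcal Z}_s]&\le\int dy'\,\mathbb E\big[\,\overline{\mathcal G\ln\mathcal G}-\bar{\mathcal G}\ln\bar{\mathcal G}\,\big]\\
&\le C+\int g_1\ln g_1-\int\bar g_1\ln\bar g_1 .
\end{aligned}
$$

The right side is finite and independent of $s$. ∎

## 4. Bounds on $h_0$

We now prove the two parts of Result 1. Both use the identity $T/t_r=12L\,(r/r_*)^4$.

### 4.1. Limit for arbitrary searches

Data with a weaker signal can be produced from data with a stronger one by rescaling and adding noise. We may therefore take $r=(1-\epsilon)r_*$, provided that we allow randomized searches. For $p>1$ close enough to 1, Lemma 3(a) eventually gives

$$
\|Z_T\|_p\le\exp\big[(1-1/p)(1-\epsilon)L\big]. \tag{13}
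$$

Suppose first that $B\le L^2\sigma\sqrt T$. Then $\ln(1/\alpha)=L-O(\ln L)$, and Hölder's inequality gives $p_{\rm det}\le\alpha^{1-1/p}\|Z_T\|_p\to0$.

Otherwise, divide the band into $M=\lfloor B/(L^2\sigma\sqrt T)\rfloor$ equal sub-bands and put $\Omega=L\sigma\sqrt T$. With probability $1-O(1/L)$, the frequency $f_0$ is at least $\Omega$ away from the edges of its sub-band, and $|f-f_0|<\Omega/2$ throughout. We may thus stop $f$ when it leaves this range.

For $|\nu-f_0|\ge\Omega$, write $u=f-\nu$ and $\Theta=\Phi-2\pi\nu t$. Integrating by parts,

$$
2\pi i\int_0^Te^{i\Theta}dt=\Big[\frac{e^{i\Theta}}u\Big]_0^T+\int e^{i\Theta}\Big(\frac{\sigma\,d\beta}{u^2}-\frac{\sigma^2dt}{u^3}\Big),
$$

where the last integral ends at the stopping time or at $T$. The mean square of this expression is at most $C/(\nu-f_0)^2$. Summing over Fourier modes $\nu\in\mathbb Z/T$, the expected signal energy outside the sub-band is at most $Cr/\Omega\to0$. Projecting the signal onto its own sub-band therefore changes $p_{\rm det}$ by $o(1)$.

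After this projection, the likelihood ratio is $M^{-1}\sum_iZ^{(i)}$. Each $Z^{(i)}$ is the conditional expectation of a mixture of copies of $Z_T$, given the modes in sub-band $i$. The $Z^{(i)}$ are thus independent, with mean 1 and $\|Z^{(i)}\|_p\le\|Z_T\|_p$.

For independent centered variables and $1\le p\le2$, one has $\mathbb E|\sum_iX_i|^p\le2\sum_i\mathbb E|X_i|^p$ [23]. Hence

$$
p_{\rm det}\le\alpha+\alpha^{1-1/p}\Big\|\frac1M\sum_i(Z^{(i)}-1)\Big\|_p+o(1)\le\alpha+4\Big(\frac\alpha M\Big)^{1-1/p}\|Z_T\|_p+o(1).
$$

Since $\ln(M/\alpha)=L-O(\ln L)$, Eq. (13) proves Result 1(a). ∎

### 4.2. Sensitivity of the pipeline

The statistic $\mathcal S$ is nondecreasing in every $P_j(k)$, so it suffices to treat $r=(1+\epsilon)r_*$. Let $k_b=\lfloor\tau f\rfloor$ at the start of block $b$, and let $i_b$ be its cell. This sequence is admissible in Eq. (4) with probability tending to 1.

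Condition on everything up to the start of block $b$. There are $w$ windows of $w$ consecutive bins that contain $k_b$, and $U_b(i_b)$ is at least the mean of $Y_b$ over any of them. We translate each window to $\{0,\dots,w-1\}$ and average over the $w$ choices:

$$
\mathbb E_1\ln U_b(i_b)\ge\mathbb E_0[\bar Z\ln^+\bar Y]\ge\mathbb E_0[\bar Y\ln^+\bar Y]-\|\bar Z-\bar Y\|_2\|\bar Y\|_2 .
$$

Here $\ln^+=\max(\ln,0)$, and $\bar Z$ is the mean of $w$ block likelihood ratios, one starting in each bin of the window.

By Eq. (10), the last term tends to zero uniformly in the conditioning. By Lemma 2, Fatou's lemma and Lemma 3(b), the lower limit of the first term is at least $s/12-o(s)$. We also have $\mathbb E_1|i_{b+1}-i_b|\le\sqrt s+1$. The conditional mean contribution of a block to Eq. (4), including the following transition, is therefore at least

$$
\frac s{12}-o(s)-\ln12-(\sqrt s+1)\ln2\ \ge\ \frac{s}{12(1+\epsilon)},
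$$

once $s$ is fixed large enough and $r$ is small.

The conditional second moments are bounded for fixed $s$. Indeed, $\ln^2U\le U$ for $U\ge1$, so $\mathbb E_1\ln^2U_b\le\|Z_{n\tau}\|_2\|U_b\|_2$, and the transitions have Gaussian tails. The number of blocks, $J\sim12(1+\epsilon)^4L/s$, tends to infinity. Chebyshev's inequality for martingale differences then gives

$$
\mathbb P_1[\mathcal S\ge(1+\epsilon)L]\to1 .
$$

Finally, $M_0\le1+B/f_r$ and $\sigma\sqrt T/f_r=O(\sqrt L)$. The threshold in Eq. (5) is thus at most $L+O(\ln L)$, which proves Result 1(b). ∎

## 5. Comparison with established pipelines

Result 1 shows that no pipeline is asymptotically more sensitive than Eq. (4). We now show that two of the families reviewed in [1] are strictly less sensitive. We grant them the initial frequency, so $B=0$ and $\alpha=e^{-L}$ is the false-alarm probability of a single frequency trial.

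### 5.1. Quadratic statistics

The coherent and semicoherent $\mathcal F$-statistics, weighted power sums, loosely coherent statistics and cross-correlations are Hermitian forms $\langle x,\mathcal Kx\rangle$ of finite rank. Consider a bank of $M_{\rm t}$ such forms, which reports a candidate when any of them exceeds its own threshold.

**Result 3.** *Let $\Lambda\ge\ln M_{\rm t}$, with $\Lambda\to\infty$ and $\Lambda/L\to0$. If $r/r_*=o\big((L/\Lambda)^{1/4}\big)$, then $p_{\rm det}\to0$.*

This covers, for example, banks of size polynomial in $N$ when $\ln N\ll L\ll N$.

*Proof.* **Reduction to positive kernels.** Write each form as $X_+-X_-$, using its positive and negative eigenspaces. The two parts are independent given the signal, and a signal stochastically increases $X_-$. Replace $X_-$ by its lower $e^{-L/2}$ quantile in noise. This loses at most $M_{\rm t}e^{-L/2}\to0$ in detection probability. By independence, each resulting test has false-alarm probability at most $e^{-L/2}$.

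Discard the forms with $X_+=0$, which can no longer trigger. Center and normalize the others, so that in noise

$$
X=\sum_id_i(E_i-1),\qquad d_1\ge d_2\ge\dots\ge0,\qquad\sum_id_i^2=1,
$$

with independent unit exponentials $E_i$. For each template, put $a(y)=\sqrt y+d_1y$.

**Size of the thresholds.** Any weighted sum of the $E_i-1$ has kurtosis at most 9, so it is nonnegative with probability at least $1/36$. Isolating the first term gives $\mathbb P_0[X\ge d_1(y-1)]\ge e^{-y}/36$.

Next, change the mean of each $E_i$ to $1+yd_i$. The new distribution has relative entropy at most $y^2/2$, and it gives $X\ge y$ with probability at least $1/36$. The data-processing inequality implies $\mathbb P_0[X\ge y]\ge\exp[-36(y^2/2+\ln2)]$. Together, the two bounds show that every threshold is at least $c\,a(L)$.

**Passing to a weaker signal.** A signal adds $D=\langle h,\mathcal Kh\rangle$ to $X$, together with a centered Gaussian term of variance at most $2d_1D$. Bernstein's inequality and a union bound show that, with probability tending to 1, all templates satisfy

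$$
D/2-Ca(\Lambda)\le X\le3D/2+Ca(\Lambda).
$$

We have $a(\Lambda)\le\sqrt{\Lambda/L}\,a(L)$. Up to vanishing probability, detection therefore requires the event $\mathcal E$ that $D\ge c\,a(L)$ for some template.

Now reduce the power to $r'=C'\sqrt{\Lambda/L}\,r$ and lower the thresholds to $Ca(\Lambda)$. For $C$ large, this new search has false-alarm probability at most $e^{-\Lambda}$. Since $D$ is proportional to the power, for $C'$ large it detects the signal with probability at least $\mathbb P(\mathcal E)-o(1)$. But $r'=o\big((\sigma^2\Lambda/T)^{1/4}\big)$. Result 1(a), with $\Lambda$ in place of $L$, gives $\mathbb P(\mathcal E)\to0$. ∎

### 5.2. Viterbi searches

Consider the Viterbi score $V=\max\sum_{j=1}^NP_j(k_j)$, where tracks start in a fixed bin and step by $0$ or $-1$. This is the single-detector, two-branch version of the biased model of [4,5], applied to Fourier power. The signal may carry any known spindown, such as the half bin per SFT that centers it among the allowed tracks. For comparison, Eq. (4) has its threshold at $\lambda=(12vL/N)^{1/4}$.

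**Result 4.** *If $\lambda\le(L/N)^\chi$ for a fixed $\chi>2/9$, this search has $p_{\rm det}\to0$.*

*Proof.* By monotonicity, we may take $\lambda=(L/N)^\chi$ with $\chi<1/4$, so that $\lambda^{-4}\le N$.

**Size of the threshold.** In noise, $V$ is a point-to-line last-passage time with exponential weights. It is known that $(V-2N)/N^{1/3}$ converges to a rescaled GOE Tracy–Widom distribution [24, Theorem 1.1]. In particular, $\mathbb P_0[V\ge2N+N^{1/3}]\ge c_1>0$ for large $N$.

Split the data into $J'=\lfloor L/(2\ln c_1^{-1})\rfloor$ stretches of $N'=\lfloor N/J'\rfloor$ SFTs. Start each stretch where the best track of the previous one ends. The resulting scores are independent, so

$$
\mathbb P_0\big[V\ge J'(2N'+N'^{1/3})\big]\ge c_1^{J'}\ge e^{-L/2}>\alpha .
$$

The threshold is therefore at least $2N+cN(L/N)^{2/3}$.

**Increase due to the signal.** A bin with noncentrality $\eta$ has power density $\varphi_\eta(y)=e^{-y-\eta}\sum_i(\eta y)^i/(i!)^2$. For Lipschitz $F$, integration by parts gives $\partial_\eta\int F\varphi_\eta=\int F'\tilde\varphi_\eta$, where

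$$
\tilde\varphi_\eta(y)=e^{-y-\eta}\sum_i\frac{\eta^iy^{i+1}}{i!\,(i+1)!}\le y\,\varphi_\eta(y).
$$

The derivative of $V$ with respect to $P_j(k)$ is 1 on the best track $\hat k_j$ and 0 elsewhere. For any strength $\lambda'\le\lambda$ and any fixed $p>2$, Hölder's inequality then gives

$$
\frac{d\,\mathbb EV}{d\lambda'}\le\sum_j\mathbb E\big[P_j(K_j)\,\mathbf 1\{K_j=\hat k_j\}\big]\le C\sum_j\mathbb P(K_j=\hat k_j)^{1-1/p}. \tag{14}
$$

**Probability of finding the right bin.** For $j\ge2$, consider a window made of SFT $j$ and $n_j=\min(j-1,\lfloor\lambda^{-4}\rfloor)$ SFTs on each side, extending the data beyond $T$ if necessary. Condition on the frequencies and powers outside the window, and on the increments of $f$ within SFT $j$.

The frequency $y$ at the start of SFT $j$ then has a Gaussian density $\rho$ of variance $\sigma^2n_j\tau/2$. Given $y$, the frequency on either side is a Brownian bridge. We give each of the three pieces an independent uniform phase, which leaves the distribution of the powers unchanged. The likelihood ratio $Z^y$ of the window, given $y$, is then a product of three factors that are independent in noise.

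We claim that $\|Z^y\|_p\le C$. The middle factor has $p$-th moment at most $e^{p(p-1)\lambda}$. For a side factor we use Nelson's inequality [25]: the Ornstein–Uhlenbeck operator with correlation $(p-1)^{-1/2}$ is a contraction from $L^2$ to $L^p$. Acting on a likelihood ratio, this operator divides the signal power by $p-1$. It therefore suffices to bound the second moment at any power $r''\le(p-1)r$.

That moment is given by Eq. (7), with a uniform initial phase and a frequency difference that is a bridge from 0 to 0. Apply the Cauchy–Schwarz inequality to the two halves of the bridge. Read from its pinned end, each half has density at most $\sqrt2$ with respect to free Brownian motion. A uniform initial phase only removes terms from the positive expansion in Lemma 1. The moment is thus at most $\sqrt2\,m(n_j\tau/2)$, evaluated at power $2r''$. This is bounded by Eq. (8), because $\lambda^4n_j\le1$, and the claim follows.

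Write $c_j(k;y)$ to display the dependence on $y$. We have $c_j\le1$ and, by Plancherel's theorem, $\int c_j(k;y)\,dy=1/\tau$ for each $k$. Since $\hat k_j$ depends only on the data, Hölder's inequality gives

$$
\mathbb P(K_j=\hat k_j)=\mathbb E_0\int\rho(y)\,Z^y\,c_j(\hat k_j;y)\,dy\le C\Big(\frac{\sup\rho}\tau\Big)^{1-1/p}\le Cn_j^{-(1-1/p)/2},
$$

uniformly in the conditioning.

**Conclusion.** Insert this bound in Eq. (14), integrate over $\lambda'$ and take $p$ large. For every $\delta>0$,

$$
\mathbb E_1V-\mathbb E_0V\le C_\delta\,N\lambda^{3-\delta}. \tag{15}
$$

Since $3\chi>2/3$, the right side is $o\big(N(L/N)^{2/3}\big)$ for small $\delta$. Couple the two hypotheses so that the signal increases every $P_j(k)$. Markov's inequality and the $N^{1/3}$ fluctuations in noise then give $V=2N+o\big(N(L/N)^{2/3}\big)$ in probability under the signal hypothesis. This is below the threshold. ∎

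Equation (15) also holds for the three-branch model with steps $0,\pm1$. Result 4 would extend to that model if its noise score had the same type of fluctuations. This is expected from Kardar–Parisi–Zhang universality, but we have not proved it.

## 6. Summary

We determined the asymptotically optimal sensitivity to a CW signal with a Brownian frequency, and gave a linear-cost pipeline that attains it. At fixed $L$, the detectable amplitude falls as $T^{-1/8}$, so the $T^{-1/4}$ rule cannot persist for these signals. At leading order, neither phase tracking nor longer coherent segments improve on Eq. (4). Table 1 collects the results.

| Search | Amplitude required | Source |
|---|---|---|
| Any method | at least $(1-o(1))\,h_*$ | Result 1(a) |
| Track-averaged power, Eq. (4) | at most $(1+\epsilon)\,h_*$, for any $\epsilon>0$ | Result 1(b) |
| Bank of at most $e^\Lambda$ quadratic statistics, $1\ll\Lambda\ll L$ | at least of order $(L/\Lambda)^{1/8}\,h_*$ | Result 3 |
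| Two-branch Viterbi on Fourier power, fixed $\tau$ | at least $(N/L)^{1/72-\delta}\,h_*$, for any $\delta>0$ | Result 4 |

**Table 1.** Sensitivities for $1\ll L\ll N$, with $h_*=\sqrt{2S_{\rm h}}\,(12\sigma^2L/T)^{1/8}$. The last two rows assume a known initial frequency.

The model assumes stationary Gaussian noise, a constant amplitude at the detector, and known $\sigma$ and Doppler parameters. Antenna-pattern modulation, instrumental lines and mean-reverting frequencies are not treated. Apart from Result 2 and the false-alarm guarantee, the statements are asymptotic and do not describe searches with only a few tens of segments. The gain at a given finite $N$ remains to be measured with injections.
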